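\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\sect}[1]{\medskip\begin{center}{\bf #1}\end{center}\medskip}
\newcommand{\qed}{\hfill{$\Box$}\medskip}
\def\gl{\operatorname{gl.dim.}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Tor{\operatorname{Tor}}
\def\End{\operatorname{End}}
\def\Real{\operatorname{Re}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\p{\partial}

\begin{document}

\title{\large {\bf Cartan determinants and positive Hochschild cocycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cartan determinant conjecture says that an Artin algebra of finite
global dimension has Cartan determinant $1$. We give an analytic
criterion for it and for an equivariant refinement. Let a finite group
act on a complex algebra, and fix an invariant inner product on the
radical. Suppose that, in a single degree, the least eigenvalue of the
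Laplacian of the bar complex exceeds the squared norm of the
multiplication. Then the Cartan matrix has positive determinant on the
multiplicity space of every real representation of the group. For
algebras of finite global dimension the criterion is met whenever there
is a positive Hochschild cocycle of any degree. A positive grading is
such a cocycle of degree one. The equivariant statement also applies to
some non-split algebras. The result is partial: we do not prove that
every algebra of finite global dimension meets the criterion.
\end{abstract}

\bigskip

Throughout, $A$ is a basic finite-dimensional $\C$-algebra with radical
$r$, and $G$ is a finite, possibly trivial, group of automorphisms of
$A$. By [T] we may write $A=E\oplus r$, where
$E=\C e_1\oplus\cdots\oplus\C e_n$ is a $G$-stable semisimple
subalgebra. So $G$ permutes the idempotents $e_i$. We fix a
$G$-invariant inner product on $r$ for which the spaces $e_ire_j$ are
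mutually orthogonal.

\sect{1. The Cartan determinant}

This section states the problem and its equivariant form.

\medskip

{\bf (1.1)} Eilenberg [Ei] proved that the Cartan matrix $C_\Lambda$ of
an Artin algebra $\Lambda$ of finite global dimension is invertible over
$\Z$.

\medskip

{\bf Conjecture.} ([Z]) {\it If $\gl\Lambda<\infty$ then
$\det C_\Lambda=1$.}

\medskip

Among the known cases are global dimension two [Z], positively graded
algebras [W], radical cube zero [FZ], quasi-hereditary algebras [BF],
algebras with suitable monoid gradings [Sa], and representation-finite
algebras [En], [CG]. Differential graded versions are discussed in [LSZ].

We do not settle the conjecture. We prove it, in the stronger form of
(1.2), under the spectral hypothesis of (2.2). In characteristic zero
this extends Wilson's theorem [W], which is the closest earlier result.

\medskip

{\bf (1.2)} The Cartan matrix of $A$ is $C=1+R$, where
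$R_{ij}=\dim e_ire_j$. It commutes with the permutation action of $G$ on
$\R^n$. For a real representation $W$ of $G$, let $C_W$ and $R_W$ be the
operators induced on $(\R^n\otimes W)^G$. We ask whether $\det C_W>0$
for every $W$. The regular representation gives $\det C$. The trivial
representation ${\bf 1}$ is related to non-split algebras as follows.

\medskip

{\bf (1.3)} Let $k\subseteq\C$ be a subfield and $\Lambda$ a
finite-dimensional $k$-algebra such that $\Lambda\otimes_k\C$ is Morita
equivalent to $A$. For each simple $\Lambda$-module $S$ we have
$S\otimes_k\C=(\bigoplus_{i\in O}S_i)^{m}$ for some set $O$ of vertices
and some $m\ge1$. These sets $O$ are the {\it Galois orbits}, and they
partition the vertices.

\medskip

{\bf Lemma.} {\it If the Galois orbits are the orbits of $G$ then
$\det C_\Lambda=\det C_{\bf 1}$.}

\medskip

{\bf Proof.} In characteristic zero the radical commutes with extension
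of scalars. So the projective cover $P$ of $S$ satisfies
$P\otimes_k\C=(\bigoplus_{i\in O}P_i)^m$, with the same $O$ and $m$.
Hence, up to transposition of $C$, the matrix $C_\Lambda$ describes the
action of $C$ on $(\R^n)^G$ in the basis of the vectors $m\cdot1_O$. \qed

\sect{2. The bar Laplacian}

In this section we introduce the hypothesis and derive it from the
existence of a positive cocycle. The operator in (2.2) is a Hamiltonian
with a length-changing supersymmetry, in the sense of Yang--Fendley [YF]
and Hagendorf [Hg]. Its nearest-neighbour form is known from their work.

\medskip

{\bf (2.1)} Put $T_\ell=r^{\otimes_E\ell}$. We regard it as the subspace
of $r^{\otimes\ell}$ spanned by composable tensors. For an $E$-bimodule
map $Y:T_w\to T_{w+q}$ and $0\le j\le\ell-w$, put
\[
Y_j=(-1)^{qj}\,1^{\otimes j}\otimes Y\otimes1^{\otimes(\ell-w-j)}:
T_\ell\to T_{\ell+q}.
\]
If $Y'$ is another such map, changing the length by $q'$, then
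\begin{equation}\label{far}
Y'_{j+q}Y_i=(-1)^{qq'}Y_iY'_j\qquad(j\ge i+w).
\end{equation}
Let $\p:T_2\to T_1$ be the multiplication and put
$d=\p_0+\cdots+\p_{\ell-2}$ on $T_\ell$. Then $(T_*,d)$ is the reduced
bar complex, and its homology is $\Tor^A_*(E,E)$.

\medskip

{\bf (2.2)} Let $\Delta_\ell=d^*d+dd^*$ on $T_\ell$, and let
$\lambda_\ell$ be its least eigenvalue ($\lambda_\ell=\infty$ if
$T_\ell=0$). Define $o=\p\p^*$ on $T_1$, and on $T_2$ define
\[
\kappa=\p_0^*\p_0+\p_1\p_0^*+\p_0\p_1^*,\qquad h=o_0+\kappa .
\]
By (\ref{far}) the terms of $\Delta_\ell$ with disjoint supports cancel
in pairs. This leaves
\begin{equation}\label{lap}
\Delta_\ell=\sum_{j=0}^{\ell-1}o_j+\sum_{j=0}^{\ell-2}\kappa_j
=h_0+\cdots+h_{\ell-2}+o_{\ell-1}.
\end{equation}

{\bf Lemma.} {\it The following conditions are equivalent:}

(1) {\it $\lambda_w>\|\p\|^2$ for some $w\ge2$;}

(2) {\it there are $c>0$ and $c'$ such that
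$h_0+\cdots+h_{\ell-2}\ge c\ell-c'$ on $T_\ell$ for all $\ell$;}

(3) {\it the sequence $\lambda_\ell$ is unbounded.}

\medskip

{\bf Proof.} We have $0\le o\le\|\p\|^2$. So (1) gives
$h_0+\cdots+h_{w-2}\ge(w-1)c$ on $T_w$ for some $c>0$. Splitting a long
sum into groups of $w-1$ consecutive terms gives (2). The implication
(2) $\Rightarrow$ (3) follows from (\ref{lap}), and
(3) $\Rightarrow$ (1) is trivial. \qed

{\bf Definition.} We call $A$ {\it coercive}, for the chosen inner
product, if these conditions hold.

\medskip

If $A$ is coercive then $\Tor_w^A(E,E)=\ker\Delta_w=0$ for some $w$, so
$\gl A<\infty$.

\medskip

{\bf (2.3)} Make $T_v$ an $A$-bimodule. On the left, $A$ multiplies the
first letter. On the right, put $u\cdot a=(-1)^{v-1}d(u\otimes a)$ for
$a\in r$; this is associative because $d^2=0$. An $E$-bimodule map
$Y:T_w\to T_{w+q}$ is then a reduced Hochschild $w$-cochain relative to
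$E$. Its coboundary is $(-1)^q\delta Y$, where
\begin{equation}\label{cob}
\delta Y=\p_0Y_1+dY_0-(-1)^qY_0d\qquad\text{on }T_{w+1}.
\end{equation}
By (\ref{far}) the right side equals $(\delta Y)_0$ on every longer
$T_\ell$. Thus $\delta(Y\otimes1)=(\delta Y)\otimes1$.

\medskip

{\bf Definition.} A {\it positive cocycle} of degree $w$ is an
$E$-bimodule map $N:T_w\to T_w$ with $\delta N=0$ and $N+N^*$ positive
definite.

\medskip

For example, suppose that $A$ is positively graded with degree zero part
$E$ and orthogonal homogeneous components. Then the Euler derivation is a
positive cocycle of degree one.

\medskip

{\bf Proposition.} {\it If $\gl A<\infty$ and $A$ has a positive cocycle
then $A$ is coercive.}

\medskip

{\bf Proof.} After tensoring $N$ with identities we may assume $w\ge2$
and $w>\gl A$. The projective dimension of $A$ as a bimodule equals
$\gl A$ (cf. [Hp]). Hence $N=\delta\xi$ for some $\xi:T_{w-1}\to T_w$.
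Put $X=\sum_j\xi_j$.

In $dX+Xd$ the terms $\p_i\xi_j$ with $i\le j-2$ cancel the terms
$\xi_{j-1}\p_i$. By (\ref{cob}) the remaining terms give, on $T_\ell$,
\[
dX+Xd=N_0+\cdots+N_{\ell-w}+O(1).
\]
Here $O(1)$ collects at most $w$ terms at the right end. Similarly, the
terms of $X^*X+XX^*$ with disjoint supports cancel, and only $O(\ell)$
terms remain. So $\|X\|=O(\sqrt\ell)$.

Choose $\varepsilon>0$ with $N+N^*\ge2\varepsilon$. A unit eigenvector
$u$ for $\lambda_\ell$ satisfies
\[
\varepsilon\ell-O(1)\le\Real\langle u,(dX+Xd)u\rangle
\le O(\sqrt\ell)\,(\|d^*u\|+\|du\|)\le O(\sqrt{\ell\lambda_\ell}).
\]
So $\lambda_\ell$ is unbounded. \qed

{\bf (2.4)} We now close words up into cycles. For $g\in G$ put
$T_\ell^g=\bigoplus_ie_iT_\ell\,g(e_i)$. On it define the unitary
operator
\[
t(a_1\otimes\cdots\otimes a_\ell)
=(-1)^{\ell-1}g^{-1}(a_\ell)\otimes a_1\otimes\cdots\otimes a_{\ell-1}.
\]
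For a $G$-equivariant $Y$ put $Y_j=t^jY_0t^{-j}$ for all $j\in\Z$. This
extends the notation of (2.1). Since $t^\ell$ is the diagonal action of
$g^{-1}$, we have
\begin{equation}\label{per}
Y_{j+\ell}=t^{-q}Y_j\qquad\text{on }T^g_\ell .
\end{equation}
For $\ell\ge2$ put $H=h_0+\cdots+h_{\ell-1}$. It is self-adjoint and
commutes with $t$. If $A$ is coercive then $H\ge c\ell-c'-\|h\|$.

Define $J=\kappa_0\p_0-\p_0\kappa_1:T_3\to T_2$, and
\[
M_s=\sum_{0\le i<s}\p_i\,t^s\quad(s\ge0),\qquad
M_s=-\sum_{s\le i<0}\p_i\,t^s\quad(s<0).
\]

{\bf Lemma.} {\it On $T_\ell^g$ with $\ell\ge4$ we have:}

(1) $H\p_j-\p_jH=J_j-J_{j-1}$;

(2) $Hd-dH=J_{-1}(t-1)$;

(3) $t^sd-dt^s=M_{s+1}-M_s-t^{s+1}\p_{-1}$.

\medskip

{\bf Proof.} (1) It suffices to take $j=0$. The terms of $H$ that do not
involve the multiplied letters cancel, leaving
\[
\bigl(o_0\p_0-\p_0(o_0+o_1+\kappa_0)\bigr)+J_0+J'_{-1},
\qquad J'=\kappa_0\p_1-\p_1\kappa_0 .
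\]
The first bracket vanishes because $\Delta_1d=d\Delta_2$. Given this,
$\Delta_2d=d\Delta_3$ reads $J+J'=0$.

(2) Summing (1) over $0\le j\le\ell-2$ gives $J_{\ell-2}-J_{-1}$. By
(\ref{per}), $J_{\ell-2}=tJ_{-2}=J_{-1}t$.

(3) By (\ref{per}), $\p_{\ell-1+i}=\p_it$. So $t^sd-dt^s=M_s(t-1)$.
Finally, $M_{s+1}=M_st+t^{s+1}\p_{-1}$. \qed

\sect{3. Heat traces}

Put $F=e^{-\beta H}$ for $\beta\in\C$, and write $\tr_\ell$ for the trace
on $T_\ell^g$. This section establishes three properties of the traces
$\tr_\ell(t^sF)$. They telescope in $s$, they come from a Fredholm
determinant, and the boundary terms decay when $|s|$ is large.

The link between $\log\det C$ and cyclic words is due to Igusa [I].
Paragraph (3.1) adapts the McKean--Singer argument [MS]. Paragraph (3.3)
is a form of the transfer operator method for quantum spin chains [A],
[Su].

\medskip

{\bf (3.1)} Define
\[
I=\int_0^\beta e^{-(\beta-u)H}J_{-1}e^{-uH}\,du,\qquad
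Z_s=t^s(I+F\p_{-1})-M_sF,
\]
and put $B_\ell(s)=\tr_\ell(Z_s\p_0^*)$ and
$v_\ell(s)=\tr_\ell(d\,t^sF\p_0^*)$.

\medskip

{\bf Lemma.} {\it For $\ell\ge4$ and $s\in\Z$,}
\[
\tr_\ell(t^sFh_0)=v_\ell(s)+v_{\ell-1}(s)+B_\ell(s)-B_\ell(s+1).
\]

{\bf Proof.} Duhamel's formula and Lemma (2.4) (1), (2) give
\[
Fd-dF=I(1-t),\qquad F\p_{-1}-\p_{-1}F=t^{-1}It-I .
\]
Combining these with Lemma (2.4) (3) we get
\begin{equation}\label{tel}
t^sF(d+\p_{-1})-d\,t^sF=Z_s-Z_{s+1}.
\end{equation}
On the other hand, (\ref{far}) gives
\[
h_0=d\p_0^*+\p_0^*d+t(\p_{-1}\p_0^*)t^{-1}.
\]
Since $t$ commutes with $F$ and the trace is cyclic,
\[
\tr_\ell(t^sFh_0)=\tr_\ell\bigl(t^sF(d+\p_{-1})\p_0^*\bigr)+v_{\ell-1}(s).
\]
Now apply (\ref{tel}). \qed

{\bf (3.2)} On $r^{\otimes\ell}$ let
$\tau(a_1\otimes\cdots\otimes a_\ell)=a_2\otimes\cdots\otimes a_\ell\otimes g(a_1)$.
Thus $t^{-1}=(-1)^{\ell-1}\tau$ on $T_\ell^g$. For $X\in\End r$ put
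$\Phi_0(X)=\tr X$. For $s\ge1$ define $\Phi_s(X)\in\End(r^{\otimes s})$ by
\[
\Phi_s(X)(a_1\otimes\cdots\otimes a_s)
=Xa_s\otimes a_1\otimes\cdots\otimes a_{s-1}.
\]

{\bf Lemma.} {\it Let $0\le s\le\ell$.}

(1) $\tr\bigl(\tau^s(X_1\otimes\cdots\otimes X_\ell)\bigr)
=\tr\bigl(g^{\otimes s}\,\Phi_s(X_1)\cdots\Phi_s(X_\ell)\bigr)$.

(2) {\it Suppose that $X\in\End(r^{\otimes\ell})$ is a tensor product of
operators $X^{(i)}$, each acting on at most $s$ consecutive letters. Then
$|\tr(\tau^{\pm s}X)|\le(\dim r)^s\prod_i\|X^{(i)}\|$.}

\medskip

{\bf Proof.} (1) Both sides equal
$\sum\prod_{j=1}^\ell\langle a_{j-s},X_ja_j\rangle$. Here
$a_1,\dots,a_\ell$ run through an orthonormal basis of $r$, and
$a_{j-\ell}=g^{-1}(a_j)$.

(2) For $b\le s$, the product $\Phi_s(X_1)\cdots\Phi_s(X_b)$ is
$X_1\otimes\cdots\otimes X_b\otimes1$ times a permutation of the tensor
factors. By linearity, each block therefore contributes to the right side
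of (1) a factor of norm $\|X^{(i)}\|$. For $\tau^{-s}$ take adjoints. \qed

{\bf (3.3)} Extend $h$ by zero to $r\otimes r$. Being an $E$-bimodule
map, it is a finite sum
\begin{equation}\label{dec}
h=\sum_\alpha x_\alpha\otimes y_\alpha ,
\end{equation}
with $x_\alpha$ left $E$-linear and $y_\alpha$ right $E$-linear. By
averaging we may assume that $G$ permutes the labels, with
$gx_\alpha g^{-1}=x_{g\alpha}$ and $gy_\alpha g^{-1}=y_{g\alpha}$.

\medskip

{\bf Proposition.} {\it For each $s\ge0$ there is an entire family
$K_s(\beta)$ of $G$-equivariant Hilbert--Schmidt operators on a unitary
representation of $G$ such that}
\[
\tr_\ell(\tau^sF)=\tr\bigl(gK_s(\beta)^\ell\bigr)
\qquad(g\in G,\ \ell\ge\max(s,2)).
\]

{\bf Proof.} Let $\mathcal X$ be the set of tuples
$\xi=(i;(u_1,\alpha_1),\dots,(u_m,\alpha_m))$, where $i$ is a vertex,
$m\ge0$ and $0<u_1<\cdots<u_m<1$. Write $|\xi|=m$. Give $\mathcal X$ the
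product of the counting and Lebesgue measures. The group $G$ acts on the
vertices and the labels.

Let $\xi,\eta$ have vertices $i,j$. Define $U(\xi,\eta)\in\End r$ as
follows. First project onto $e_ire_j$. Then apply the $y_\alpha$ listed
in $\xi$ and the $x_\alpha$ listed in $\eta$, in increasing order of
their times $u$. Substitute (\ref{dec}) into the time-ordered exponential
series for $F$, and group the factors by the gap between letters at which
they act. This shows that $F$, extended by zero to $r^{\otimes\ell}$,
equals
\[
\int_{\mathcal X^\ell}(-\beta)^{|\xi_1|+\cdots+|\xi_\ell|}\,
U(g^{-1}\xi_\ell,\xi_1)\otimes U(\xi_1,\xi_2)\otimes\cdots\otimes
U(\xi_{\ell-1},\xi_\ell).
\]

Let $K_s(\beta)$ be the operator on $L^2(\mathcal X,r^{\otimes s})$ with
kernel $(-\beta)^{|\eta|}\Phi_s(U(\xi,\eta))$. It commutes with $G$.
There is a constant $b$ such that
$\|U(\xi,\eta)\|\le b^{|\xi|+|\eta|}$ and the set $\{|\xi|=m\}$ has
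measure at most $nb^m/m!$. So $K_s(\beta)$ is an everywhere convergent
power series in the Hilbert--Schmidt norm. The trace formula follows from
Lemma (3.2) (1). \qed

{\bf (3.4)} For $\beta_0>0$ put
$\Omega=\{\beta:\Real\beta>\beta_0,\ |\beta|<2\Real\beta\}$. This is a
convex domain.

\medskip

{\bf Proposition.} {\it Let $A$ be coercive. If $|s|$ is large enough,
depending on $\beta_0$, then $\sum_\ell|B_\ell(s)|$ converges locally
uniformly on $\Omega$.}

\medskip

{\bf Proof.} Conjugate by $t^{|s|}$. Then $B_\ell(s)$ consists of $|s|+1$
terms, and one integral over $u$, of the form
\begin{equation}\label{term}
\pm\tr_\ell\bigl(t^se^{-(\beta-u)H}Y_j\,e^{-uH}\p^*_{|s|}\bigr).
\end{equation}
Here $u$ lies on the segment $[0,\beta]$, $Y\in\{\p,J\}$ and
$0\le j\le2|s|$.

For large $\ell$ cut the word into $m\le2\ell/|s|$ blocks. The first
block has $2|s|+3$ letters, and one more between the applications of
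$\p^*_{|s|}$ and $Y_j$. Both of these operators act inside it. Every
other block has between $|s|/2$ and $|s|$ letters.

Write $H=H'+H''$, where $H''$ consists of the $m$ terms $h_i$ that join
two blocks. Expand both exponentials in Dyson series in $H''$, using
(\ref{dec}). Also expand the projection onto $T^g_\ell$ over the $n^m$
choices of vertices between the blocks. Each resulting term is a tensor
product of operators on the blocks. The products of the norms of the
$x_\alpha$ and $y_\alpha$ that occur have total mass at most
$n^me^{b|\beta|m}$, where $b=\sum_\alpha\|x_\alpha\|\,\|y_\alpha\|$.

By their one-sided $E$-linearity, the $x_\alpha$ and $y_\alpha$ preserve
composability inside each block. So Lemma (2.2) (2) applies there. The
exponentials of $H'$ in a block of $w$ letters, other than the first
block, contribute at most $e^{-(cw-c')\Real\beta}$. Expand the operator
on the first block into tensor products of one-letter operators. This
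costs a factor that is independent of $\ell$ and locally bounded in
$\beta$.

By Lemma (3.2) (2), the absolute value of (\ref{term}) is at most such a
factor times
\[
\exp\Bigl(-c\ell\Real\beta+\frac{2\ell}{|s|}
\bigl(\log n+(b+|c'|)|\beta|\bigr)\Bigr).
\]
For large $|s|$ this is at most $e^{-c\beta_0\ell/2}$ throughout
$\Omega$. \qed

\sect{4. The sign of the determinant}

We now prove the main result, and then state what it leaves open.

\medskip

{\bf (4.1) Theorem.} {\it Suppose that $A$ is coercive for some
$G$-invariant inner product. Then $\det C_W>0$ for every real
representation $W$ of $G$. If $W$ is defined over $\mathbb Q$ then
$\det C_W=1$.}

\medskip

{\bf Proof.} Let $\chi$ be the character of $W$, and put
$\Tr_\ell=|G|^{-1}\sum_g\chi(g)\tr(\,\cdot\,|T_\ell^g)$. We have
$H\ge c\ell-O(1)$ and $\dim T_\ell\le(\dim r)^\ell$. So for large
$\Real\beta$ the series
\[
f_s(\beta)=\sum_{\ell\ge2}\frac{(-1)^{\ell-1}}{\ell}\Tr_\ell(t^sF)
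\]
converges and can be differentiated termwise.

For a function $f$ write $f^\dagger(\beta)=\overline{f(\bar\beta)}$.
Since $t$ is unitary, $H$ is self-adjoint and $\chi$ is real,
\begin{equation}\label{conj}
f_s=f_{-s}^\dagger .
\end{equation}

For $s\ge0$ let $K_{s,W}$ be the restriction of $K_s\otimes1_W$ to the
$G$-invariants. Put
\[
D_s(\beta)={\det}_2\bigl(1+(-1)^sK_{s,W}(\beta)\bigr).
\]
Here $\det_2(1+K)$ is the Carleman determinant. It is holomorphic in the
Hilbert--Schmidt operator $K$, and for small $z$ it satisfies
$\log\det_2(1+zK)=\sum_{\ell\ge2}(-1)^{\ell-1}z^\ell\tr K^\ell/\ell$
(cf. [Si; Chapter 9]). So $D_s$ is entire. By Proposition (3.3), for
large $\Real\beta$,
\begin{equation}\label{det}
e^{f_{-s}}=D_s^{(-1)^s}e^{\gamma_s}.
\end{equation}
The entire function $\gamma_s$ accounts for the terms with $\ell<s$, and
$\gamma_0=0$. In particular no $D_s$ vanishes identically.

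Fix $\beta_0>0$, and choose $S$ so that Proposition (3.4) applies to $-S$
and to $S+1$. We have $\tr_\ell(t^sFH)=\ell\tr_\ell(t^sFh_0)$. Therefore
$f_s'=\sum_\ell(-1)^\ell\Tr_\ell(t^sFh_0)$. Now apply Lemma (3.1). For
large $\Real\beta$ the terms $v_\ell$ tend to zero, so they telescope in
$\ell$. The terms $B_\ell$ telescope in $s$. Thus, up to an entire
function,
\[
\sum_{|s|\le S}f_s'=\frac1{|G|}\sum_g\chi(g)\sum_{\ell\ge4}(-1)^\ell
\bigl(B_\ell(-S)-B_\ell(S+1)\bigr).
\]
The right side is holomorphic on the convex domain $\Omega$. So
$\sum_{|s|\le S}f_s$ extends holomorphically to $\Omega$. By (\ref{conj})
and (\ref{det}) we obtain
\[
D_0\prod_{s=1}^S\bigl(D_sD_s^\dagger\bigr)^{(-1)^s}=e^\psi
\qquad\text{on }\Omega,
\]
where $\psi$ is holomorphic and $\psi^\dagger=\psi$.

On the real axis $D_sD_s^\dagger=|D_s|^2$ and $e^\psi>0$. Hence
$D_0(\beta)>0$ for all real $\beta>\beta_0$ outside a discrete set. Since
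$\beta_0$ was arbitrary, $D_0(0)\ge0$.

At $\beta=0$ we have $\dim T_\ell^g=\sum_i(R^\ell)_{i,g(i)}$, and so
$\Tr_\ell(1)=\tr R_W^\ell$. It follows that
$\det_2(1+zK_{0,W}(0))=\det_2(1+zR_W)$ for all $z$. Therefore
\[
D_0(0)=e^{-\tr R_W}\det C_W ,
\]
and $\det C_W\ge0$. By (2.2) and [Ei], $C$ is invertible over $\Z$. So
$\det C_W>0$. If $W$ is rational then $C_W$ is an automorphism of a
lattice, and its determinant is $1$. \qed

{\bf (4.2) Corollary 1.} {\it Suppose that $\gl A<\infty$ and that $A$
has a cocycle, of any degree, which is positive for a $G$-invariant inner
product. Then $\det C=1$, and $\det C_W>0$ for every real representation
$W$ of $G$.}

\medskip

{\bf Proof.} Combine Proposition (2.3) and Theorem (4.1). \qed

{\bf Corollary 2.} {\it Let $\Lambda$ be as in {\rm (1.3)}, not
necessarily split. Suppose that its Galois orbits are the orbits of $G$,
and that $A$ is coercive for a $G$-invariant inner product. Then
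$\det C_\Lambda=1$.}

\medskip

{\bf Proof.} Combine Lemma (1.3) and Theorem (4.1). \qed

{\bf Corollary 3.} {\it Let $A$ be arbitrary. If $\det C_W\le0$ for some
$W$, then $\lambda_\ell\le\|\p\|^2$ for all $\ell\ge2$ and all
$G$-invariant inner products.} \qed

{\bf (4.3)} Finite global dimension always gives a cocycle that is
positive in a weaker sense.

\medskip

{\bf Proposition.} {\it If $\gl A<\infty$ then, for large $w$, there is a
unipotent cocycle $N:T_{w+1}\to T_{w+1}$.}

\medskip

{\bf Proof.} There are exact sequences of right $A$-modules
\[
0\to T_{w+1}\to T_w\otimes_EA\to T_w\to0,
\]
in which the first map is
$u\otimes a\mapsto u\otimes a-(u\cdot a)\otimes1$. So $T_w$ is projective
for $w\ge\gl A$. Choose a splitting $\sigma$ that is also left
$E$-linear. Let $\gamma(u)\in T_{w+1}$ correspond to
$\sigma(u)-u\otimes1$. Right linearity of $\sigma$ reads
\[
\gamma(u\cdot a)-\gamma(u)\cdot a=u\otimes a .
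\]
For $\xi=(-1)^{w-1}\gamma$ this says that $d\xi_0+\xi_0d=1$. Hence
$N=\delta\xi=1+\p_0\xi_1$. The operator $\p_0\xi_1$ multiplies the first
letter by elements of $r$, so it is nilpotent. \qed

{\bf Remark.} A unipotent operator has positive real part for some inner
product on $T_{w+1}$. Corollary 1 needs an inner product induced from
$r$, and we have not been able to produce one in general. So the
following question remains. A positive answer would make the conclusion
of Theorem (4.1) hold for every complex algebra of finite global
dimension.

\medskip

{\bf Question.} {\it If $\gl A<\infty$, is $A$ coercive for some
$G$-invariant inner product on $r$?}

\sect{References}

{\footnotesize
\begin{description}\setlength{\itemsep}{0pt}
\item[{[A]}] H. Araki, Gibbs states of a one dimensional quantum lattice,
Comm. Math. Phys. 14 (1969), 120--157.
\item[{[BF]}] W. D. Burgess and K. R. Fuller, On quasihereditary rings,
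Proc. Amer. Math. Soc. 106 (1989), 321--328.
\item[{[CG]}] L. Chen and Q. Guo, The Cartan determinant conjecture for
representation-finite Artin algebras, arXiv:2610.14638.
\item[{[Ei]}] S. Eilenberg, Algebras of cohomologically finite dimension,
Comment. Math. Helv. 28 (1954), 310--319.
\item[{[En]}] H. Enomoto, The Cartan determinant conjecture for
representation-finite algebras, arXiv:2608.23132.
\item[{[FZ]}] K. R. Fuller and B. Zimmermann-Huisgen, On the generalized
Nakayama conjecture and the Cartan determinant problem, Trans. Amer.
Math. Soc. 294 (1986), 679--691.
\item[{[Hg]}] C. Hagendorf, Spin chains with dynamical lattice
supersymmetry, J. Stat. Phys. 150 (2013), 609--657.
\item[{[Hp]}] D. Happel, Hochschild cohomology of finite-dimensional
algebras, Lecture Notes in Math. 1404, Springer, 1989, 108--126.
\item[{[I]}] K. Igusa, Cyclic homology and the determinant of the Cartan
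matrix, J. Pure Appl. Algebra 83 (1992), 101--119.
\item[{[LSZ]}] Y. Liu, Y. Shen and Z. Zhang, Cartan determinants in
algebraic geometry, arXiv:2609.29598.
\item[{[MS]}] H. P. McKean and I. M. Singer, Curvature and the
eigenvalues of the Laplacian, J. Differential Geom. 1 (1967), 43--69.
\item[{[Sa]}] M. Saor\'{\i}n, Monoid gradings on algebras and the Cartan
determinant conjecture, Proc. Edinburgh Math. Soc. 41 (1998), 539--551.
\item[{[Si]}] B. Simon, Trace ideals and their applications, 2nd ed.,
Amer. Math. Soc., 2005.
\item[{[Su]}] M. Suzuki, Transfer-matrix method and Monte Carlo
simulation in quantum spin systems, Phys. Rev. B 31 (1985), 2957--2965.
\item[{[T]}] E. J. Taft, Invariant Wedderburn factors, Illinois J. Math.
1 (1957), 565--573.
\item[{[W]}] G. V. Wilson, The Cartan map on categories of graded
modules, J. Algebra 85 (1983), 390--398.
\item[{[YF]}] X. Yang and P. Fendley, Non-local spacetime supersymmetry
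on the lattice, J. Phys. A 37 (2004), 8937--8948.
\item[{[Z]}] D. Zacharia, On the Cartan matrix of an Artin algebra of
global dimension two, J. Algebra 82 (1983), 353--357.
\end{description}}

\end{document}
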